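# Acyclicity Is the Exact Criterion for Overloaded Definitions in HOL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known consistency and conservativity theorems for higher-order logic with ad-hoc overloading assume that the dependency relation between definitions terminates. We show that it need only be acyclic. Infinite dependency chains preserve consistency and conservativity, even when they rule out every standard model. The proof is finitistic: from a proof of size $n$ we compute either a dependency cycle or a proof of size $2^{O(n)}$ with the irrelevant definitions eliminated. Both the hypothesis and the bound are optimal. Among criteria on the dependency graph, acyclicity is the weakest that guarantees consistency, and termination is the weakest that guarantees a standard model. Eliminating definitions can require size $2^{\Omega(n)}$.

## 1. Introduction

### Known results

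In Isabelle/HOL one may declare a polymorphic constant and define it later, separately at different types. Such definitions may be mixed freely with type definitions. Following Wenzel [14] and Obua [11], Kunčar and Popescu [9] imposed two conditions:

* *Orthogonality*: definitions do not overlap.
* *Termination*: the dependency relation, closed under type substitution, has no infinite chain.

They proved that these conditions imply consistency. Åman Pohjola and Gengelbach [1] corrected and mechanised the proof, and extended it to Arthan's constant specifications [2]. Their main theorem says that, given a Zermelo universe with an infinite set, every orthogonal, terminating definitional extension of HOL is consistent. It is proved by building a standard model.

The strongest further results are the following.

* Kunčar and Popescu [10] prove conservativity over HOL without definitions, by unfolding all definitions.
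* Gengelbach and Weber [5] use Henkin semantics to prove conservativity over an intermediate definitional theory, for formulas independent of the new definitions.
* Gengelbach, Åman Pohjola and Weber [4] mechanise model-theoretic conservativity.
* Gengelbach and Åman Pohjola [3], building on Kunčar [8], verify a checker for a restricted class of theories. Although called a cyclicity checker, it certifies termination.

All of these results assume termination. To my knowledge, no weaker sufficient condition and no bound on the cost of eliminating overloaded definitions has been given.

### New results

A *context* $D$ is an orthogonal list of declarations, type definitions and constant specifications, as in [1], but **with no condition on dependencies**. Its dependency graph $G(D)$ has the type instances of its definitions as vertices. We call $D$ *acyclic* if no vertex lies on a cycle. A formula is *pure* if it contains no user-introduced type or constant. Section 2 gives full definitions.

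**Theorem 1 (elimination).** There is an algorithm that takes a context $D$ and a derivation of $\Gamma\vdash\varphi$ in $D$, of total size $n$, and returns one of the following:

1. a cycle of $G(D)$;
2. a derivation of $\Gamma\vdash\varphi$ of size $2^{O(n)}$ from the axioms of HOL and the basic axioms of instances reachable from $\Gamma\vdash\varphi$. It contains only symbols of the sequent and of those axioms.

If the sequent is pure, the derivation in case 2 is pure and uses no definitions.

**Corollary 2.** Every acyclic context is conservative over HOL. Primitive recursive arithmetic proves that if HOL is consistent, then so is every acyclic context.

This replaces termination by a strictly weaker hypothesis in the consistency theorems of [1, 9] and the conservativity theorem of [10]. Corollary 9 does the same for the relative form of conservativity studied in [5].

To *add sinks* to a graph is to add vertices without outgoing edges, together with any edges into them.

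**Theorem 3 (exactness).** For every context $D$ there is a context $D^\sharp$, whose graph is isomorphic to $G(D)$ with sinks added, such that:

1. $D^\sharp$ is consistent if and only if $G(D)$ has no cycle;
2. $D^\sharp$ has a standard model if and only if $G(D)$ has no infinite path.

Consider any criterion on dependency graphs that is preserved by isomorphism and by adding sinks. By Theorem 3, if it guarantees consistency, it accepts only acyclic contexts. If it guarantees a standard model, it accepts only contexts without infinite paths. In particular, the method of [1, 9] cannot prove Corollary 2.

**Theorem 4 (the bound is tight).** There are terminating contexts $D_n$ and pure sentences $\varphi_n$ such that $\varphi_n$ has a derivation in $D_n$ of total size $O(n)$, while every pure HOL derivation of $\varphi_n$ has size $2^{\Omega(n)}$.

The main idea is to eliminate only the finitely many instances that a given proof uses. A similar finiteness argument underlies Wang's theory of negative types [13]. We interpret types as retracts, an idea due to Scott [12]. Theorem 4 follows the pattern of Gödel's speed-up theorem [6]. The proofs here have not been mechanised.

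## 2. Setting

### The logic

Types are built from type variables, $\mathsf{bool}$, $\mathsf{ind}$, $\to$, and user constructors $k$. Terms are typed $\lambda$-terms up to $\alpha$-conversion. A variable is a pair of a name and a type.

The logical constants are $=$ and Hilbert's $\varepsilon$. Connectives, quantifiers and if-then-else abbreviate the usual closed terms. In [1] the connectives and quantifiers are defined constants that cannot be overloaded; unfolding them does not affect provability. We write $\mathrm{id}$ for $\lambda x.\,x$ and $f\circ g$ for $\lambda x.\,f(g\,x)$.

The rules are those of HOL Light:

* REFL, TRANS and MK_COMB: reflexivity, transitivity, and congruence for application.
* ABS: from $\Gamma\vdash s=t$ infer $\Gamma\vdash(\lambda x.s)=(\lambda x.t)$, if $x$ is not free in $\Gamma$.
* BETA: $\vdash(\lambda x.t)\,x=t$. ASSUME: $\varphi\vdash\varphi$.
* EQ_MP: from $\Gamma\vdash\varphi=\psi$ and $\Delta\vdash\varphi$ infer $\Gamma\cup\Delta\vdash\psi$.
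* DEDUCT_ANTISYM: from $\Gamma\vdash\varphi$ and $\Delta\vdash\psi$ infer $(\Gamma\setminus\{\psi\})\cup(\Delta\setminus\{\varphi\})\vdash\varphi=\psi$.
* INST and INST_TYPE: substitute terms, or types, throughout a sequent.

Weakening and cut are derivable, with a bounded number of steps per hypothesis. The axioms of **HOL** are $\eta$, namely $(\lambda x.f\,x)=f$; choice, namely $P\,x\Rightarrow P(\varepsilon P)$; and the sentence saying that $\mathsf{ind}$ is Dedekind-infinite.

An *atom* is a type $k(\vec\sigma)$ headed by a user constructor. The atoms of $\sigma\to\tau$ are those of $\sigma$ and of $\tau$. The only atom of $k(\vec\sigma)$ is itself. Other types have none.

A *symbol* is an atom or a type instance $c_\sigma$ of a non-logical constant. The set $\mathrm{sym}(t)$ consists of the non-logical constant instances in $t$ and the atoms of the types of its subterms. Thus $t$ is pure exactly when $\mathrm{sym}(t)=\emptyset$.

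### Contexts

A context is a finite list of updates. Each is written in the signature built so far, and its obligation must be derived from HOL and the earlier updates.

* A **declaration** introduces a fresh type constructor or constant.

* A **type definition** has distinct parameters $\vec\alpha$ and a closed term $p:\rho\to\mathsf{bool}$ whose type variables are among $\vec\alpha$. The obligation is $\vdash p\,u$ for some term $u$. It introduces fresh $k$, $\mathsf{abs}:\rho\to k(\vec\alpha)$ and $\mathsf{rep}:k(\vec\alpha)\to\rho$, with axioms
$$\mathsf{abs}(\mathsf{rep}\,y)=y,\qquad p\,x=(\mathsf{rep}(\mathsf{abs}\,x)=x).$$

* A **constant specification** has pairs $(c_i,t_i)$ and a formula $\psi$. Each $t_i:\sigma_i$ is closed, and its type variables occur in $\sigma_i$. Either the $c_i$ are fresh and distinct, or each was introduced by a declaration with a type of which $\sigma_i$ is an instance. Let $x_i$ be the variable with name $c_i$ and type $\sigma_i$. The free variables of $\psi$ are among the $x_i$. The obligation is $\{x_i=t_i\}_i\vdash\psi$, and the axiom is $\psi[\vec c/\vec x]$.

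We always require orthogonality: if $(c,t)$ and $(c,t')$ are distinct pairs, then the types of $t$ and $t'$ have no common instance. As in Isabelle, and slightly more generally than in [1], a parameter of a type definition need not occur in $p$.

A *definition* is a pair $(c,t)$ or a type definition. Applying a type substitution $\theta$ gives an *instance* $\delta$.

* An instance of $(c,t)$, where $t:\sigma$, has *body* $\theta t$ and *defines* $c_{\theta\sigma}$.
* An instance of a type definition has body $\theta p$. It defines $k(\theta\vec\alpha)$ and the corresponding instances of $\mathsf{abs}$ and $\mathsf{rep}$.

By orthogonality, freshness and the conditions on type variables, **each symbol is defined by at most one instance**.

The graph $G(D)$ has all instances as vertices. There is an edge $\delta\to\delta'$ when $\delta'$ defines a symbol of the body of $\delta$. Loops count as cycles, and paths may repeat vertices. Type substitutions preserve edges. An instance is *reachable* from a sequent if a path, possibly of length zero, leads to it from an instance defining a symbol of the sequent.

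The *basic axiom* $B(\delta)$ of an instance defining $c_\sigma$ with body $t$ is $c_\sigma=t$. For an instance of a type definition with body $p$, it is
$$\mathsf{abs}(\mathsf{rep}\,y)=y\ \wedge\ \big(p\,w\Rightarrow(p\,x=(\mathsf{rep}(\mathsf{abs}\,x)=x))\big),$$
where $w,x,y$ are distinct variables. Making this axiom conditional on nonemptiness follows [9].

**Size.** Types, terms and derivations are stored as directed acyclic graphs, with sharing. Size is the number of nodes and pointers, with names at unit cost. The *total size* of a derivation in $D$ includes $D$ and the derivations of its obligations.

**Lemma 5.** If $D$ is a definitional extension in the sense of [1], then $G(D)$ has no infinite path.

*Proof.* In [1], a defined symbol depends on the constants and outermost non-built-in types of its body, including type variables. The constants $\mathsf{abs}$ and $\mathsf{rep}$ depend on the new type, and $\sigma\to\tau$ depends on $\sigma$ and $\tau$. The closure of this relation under substitution terminates.

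Represent an instance by the constant it defines or, for a type definition, by the atom it defines. A symbol of a body $\theta t$ is either the image of a constant of $t$, or an atom of $\theta b$ for an outermost non-built-in type $b$ of $t$. Such an atom is reached from $\theta b$ by descending through arrows. Hence each edge of $G(D)$ yields a nonempty path between representatives in the terminating relation. ∎

## 3. Proof of Theorem 1

### 3.1 Removing the obligations

The order in which obligations are proved need not agree with the dependency order. We therefore first merge all obligations into the main derivation.

**Lemma 6.** Every axiom of $D$ follows from HOL and the basic axioms of the definitions of $D$. A derivation in $D$ of total size $n$ becomes a derivation from these axioms with $O(n)$ lines, $O(n)$ types, $O(n)$ terms per line, and terms of depth $O(n)$.

*Proof.* Concatenate the derivations of the obligations in chronological order, followed by the main derivation. After each obligation, derive the axioms of its update as follows.

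For a specification, substitute $\vec c$ for $\vec x$ in the obligation and cut with the basic axioms $c_i=t_i$. For a type definition, split the basic axiom, substitute the witness $u$ for $w$, and apply modus ponens with the obligation.

Later uses of an axiom now refer to the line that derives it. This adds a bounded number of lines and types per definition. ∎

### 3.2 Removing type instantiation

A derivation is *rigid* if it does not use INST_TYPE. We allow it to use weakening, and to use as leaves arbitrary type instances of axioms, with distinct variables kept distinct and possibly renamed.

Its *weight* is its size when the derivation and all terms are written as trees, while types remain shared. We include the types of all subterms.

**Lemma 7.** The derivation from Lemma 6 can be turned into a rigid derivation of the same sequent, of weight $2^{O(n)}$.

*Proof.* Unfold the derivation into a tree. Rules have at most two premises, so the tree has $2^{O(n)}$ nodes.

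Attach a substitution to each node. The root gets the identity. If a node has substitution $\theta$ and is inferred by INST_TYPE with $\pi$, its premise gets $\theta\circ\pi$. All other premises inherit the substitution of their conclusion.

Define $t^\theta$ by applying $\theta$ to the types of constants and replacing each variable $(x,\sigma)$ by $(\langle x,\sigma\rangle,\theta\sigma)$. Here $\langle x,\sigma\rangle$ is a name chosen injectively. Distinct variables remain distinct, which avoids the capture problem identified in [1, §4].

At each node, apply this operation to the sequent, using the node's substitution. The operation commutes with term substitution and preserves the side condition of ABS. So every inference other than INST_TYPE remains valid, except that DEDUCT_ANTISYM may discharge extra hypotheses. Weakening restores them.

For INST_TYPE, the term $(\pi t)^\theta$ is obtained from $t^{\theta\circ\pi}$ by the substitution of free variables
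$$(\langle x,\sigma\rangle,\theta\pi\sigma)\ \longmapsto\ (\langle x,\pi\sigma\rangle,\theta\pi\sigma).$$
This inference therefore becomes an INST. A final INST restores the variable names at the root.

Each term has tree size $2^{O(n)}$. The types needed are the $\theta\sigma$, where $\theta$ is attached to a node and $\sigma$ is one of the $O(n)$ original types or their subexpressions. There are $2^{O(n)}$ of these.

This collection is closed under subexpressions, by induction on distance from the root. For compound $\sigma$, the immediate subexpressions of $\theta\sigma$ again have this form. For a variable $\alpha$, the type $(\theta\circ\pi)\alpha=\theta(\pi\alpha)$ already belongs to the collection for the parent node. The weight bound follows. ∎

### 3.3 The translation

Fix this rigid derivation, of weight $N$. Let $I$ be the finite set of instances whose basic axioms occur at its leaves. If the subgraph induced on $I$ has a cycle, return it. Assume from now on that it has none.

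Let $J\subseteq I$ consist of the instances reachable from the end sequent by paths inside $I$. These instances will be kept. Put
$$K=\mathrm{sym}(\Gamma,\varphi)\ \cup\ \bigcup_{\delta\in J}\mathrm{sym}(B(\delta)).$$
This set has two properties.

* If $c_\sigma\in K$, then all atoms of $\sigma$ are in $K$.
* No instance in $I\setminus J$ defines a symbol in $K$. Indeed, a symbol of $K$ occurs in the end sequent, occurs in the body of a member of $J$, or is defined by a member of $J$. In each case an instance in $I$ defining it belongs to $J$.

Enumerate $I\setminus J$ as $\delta_1,\dots,\delta_m$ so that $\delta_i\to\delta_j$ implies $j<i$.

We assign to each type $\sigma$ a type $|\sigma|$ and a closed term $e_\sigma:|\sigma|\to|\sigma|$. The fixed points of $e_\sigma$ will represent $\sigma$. To each term $t:\sigma$ we assign a term $t^*:|\sigma|$.

**Types.**

1. If $\sigma$ is $\mathsf{bool}$, $\mathsf{ind}$, a type variable or an atom in $K$, then $|\sigma|=\sigma$ and $e_\sigma=\mathrm{id}$.
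2. $|\sigma\to\tau|=|\sigma|\to|\tau|$ and $e_{\sigma\to\tau}=\lambda f.\,e_\tau\circ f\circ e_\sigma$.
3. If $\delta_i$ defines the atom $a$ and has body $p:\rho\to\mathsf{bool}$, then $|a|=|\rho|$ and
$$Q_a=\lambda z.\,(e_\rho z=z)\wedge p^*z,\qquad d_a=e_\rho(\varepsilon Q_a),$$
$$e_a=\lambda z.\ \text{if }Q_az\text{ then }z\text{ else }d_a.$$
4. For any other atom $a$, put $|a|=\mathsf{bool}$ and $e_a=\mathrm{id}$.

**Terms.** Each variable $x:\sigma$ is assigned a variable $\hat x:|\sigma|$, injectively.

5. $x^*=e_\sigma\hat x$, $\quad(s\,t)^*=s^*t^*$, $\quad(\lambda x.t)^*=\lambda\hat x.\,t^*$.
6. For equality and choice on $\sigma$,
$$(=)^*=\lambda x\,y.\ e_\sigma x=e_\sigma y,\qquad \varepsilon^*=\lambda P.\ e_\sigma(\varepsilon(P\circ e_\sigma)).$$
7. If $c_\sigma\in K$, then $c_\sigma^*=c_\sigma$.
8. If $B(\delta_i)$ is $c_\sigma=t$, then $c_\sigma^*=t^*$. In the situation of clause 3, $\mathsf{rep}^*=e_a$ and $\mathsf{abs}^*=e_a\circ e_\rho$.
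9. For any other constant, $c_\sigma^*=e_\sigma(\varepsilon(\lambda z.\top))$.

Clauses 4 and 9 cut off infinite dependency chains. They apply even to symbols that $D$ defines, provided the proof does not use their basic axioms.

To see that the recursion is well founded, call a type or term *$i$-ready* if none of its symbols is defined by a $\delta_j$ with $j>i$. The body of $\delta_i$ and its type are $(i-1)$-ready. So the clauses define the translation of $i$-ready expressions by recursion on $i$, with an inner structural recursion. Every expression is $m$-ready.

Translated terms contain only symbols in $K$. The free variables of $t^*$ are the $\hat x$ with $x$ free in $t$.

**Lemma 8.** The following equations between terms are provable from the axioms of HOL alone.

* **(a)** $e_\sigma\circ e_\sigma=e_\sigma$.
* **(b)** $e_\sigma t^*=t^*$ for $t:\sigma$.
* **(c)** $t^*[s_1^*/\hat x_1,\dots,s_r^*/\hat x_r]=(t[s_1/x_1,\dots,s_r/x_r])^*$.
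* **(d)** If all atoms of $\sigma$ are in $K$, then $|\sigma|$ is $\sigma$ and $e_\sigma=\mathrm{id}$. If $\mathrm{sym}(t)\subseteq K$, then $t^*=\hat t$, where $\hat t$ is $t$ with each variable $x$ renamed to $\hat x$.

*Proof.* Part (d) follows by induction on $\sigma$ and then on $t$, using $\eta$ in clauses 2 and 6.

We prove (a) and (b) along the recursion. Part (a) is trivial in clauses 1 and 4, and follows from the induction hypothesis in clause 2.

In clause 3, every value of $e_a$ either satisfies $Q_a$ or equals $d_a$. In both cases it is fixed by $e_a$. In both cases it is also fixed by $e_\rho$, by the definition of $Q_a$ or by idempotence of $e_\rho$. This proves (a), and also
$$e_\rho\circ e_a=e_a.\tag{1}$$

From (a), for $f:|\sigma|\to|\tau|$ we obtain
$$e_{\sigma\to\tau}f=f\quad\Longleftrightarrow\quad e_\tau\circ f=f\ \wedge\ f\circ e_\sigma=f.\tag{2}$$

Now consider (b).

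* For variables and for clauses 6 and 9, it follows directly from (a).
* For an application $s\,t$ of type $\tau$, induction and (2) give $e_\tau\circ s^*=s^*$. Apply both sides to $t^*$.
* For $\lambda x.t:\sigma\to\tau$, induction gives $e_\tau t^*=t^*$. Every free occurrence of $\hat x$ in $t^*$ lies in a subterm $e_\sigma\hat x$, so (a) gives $t^*[e_\sigma\hat x/\hat x]=t^*$. Now use (2).
* Clause 7 follows from (d).
* In clause 8, use the induction hypothesis for the body $t$. For $\mathsf{abs}$ and $\mathsf{rep}$, use (a), (1) and (2).

Finally, the two sides of (c) differ only in that the left has $e_\sigma s_i^*$ at certain positions where the right has $s_i^*$. Apply (b) and congruence. ∎

In particular, (b) gives
$$\vdash\ (s=t)^*=(s^*=t^*).\tag{3}$$
Also, $\wedge$ and $\Rightarrow$ are closed pure terms, so by (d) the translation provably commutes with them.

### 3.4 Translating the derivation

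For each line $\Delta\vdash\psi$ of the rigid derivation, we derive $\Delta^*\vdash\psi^*$ from HOL and the axioms $B(\delta)$ with $\delta\in J$.

**Rules.** By (3), each of REFL, TRANS, MK_COMB, ABS, ASSUME, EQ_MP, DEDUCT_ANTISYM and weakening translates to the same rule. For ABS, if $x$ is not free in $\Delta$ then $\hat x$ is not free in $\Delta^*$. After DEDUCT_ANTISYM we weaken if necessary.

For BETA, the term $(\lambda\hat x.t^*)\,x^*$ reduces to $t^*[x^*/\hat x]$, which equals $t^*$ by (c). For INST, substitute $s_i^*$ for $\hat x_i$, then use (c) on the conclusion and on each hypothesis.

**Axioms of HOL.** By (3), the translation of $\eta$ amounts to $f^*\circ e_\sigma=f^*$. This holds by (b) and (2).

Similarly $P^*\circ e_\sigma=P^*$, so $P^*(\varepsilon^*P^*)=P^*(\varepsilon P^*)$. The translation of choice therefore follows from choice. Infinity is closed and pure, so (d) applies.

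**Kept instances.** If $\delta\in J$, then $B(\delta)^*$ follows from $B(\delta)$ by renaming variables and (d).

**Eliminated constants.** If $B(\delta_i)$ is $c_\sigma=t$, then $c_\sigma^*$ is $t^*$. Use REFL and (3).

**Eliminated types.** Suppose $\delta_i$ defines $a$ as in clause 3. By (1), (a) and (b),
$$\mathsf{abs}^*(\mathsf{rep}^*y^*)=e_a(e_\rho(e_a\,y^*))=y^*.$$
This gives the first conjunct.

For the second, assume $p^*w^*$. Since $e_\rho w^*=w^*$, we have $Q_aw^*$, and hence $Q_a(\varepsilon Q_a)$. Thus $d_a=\varepsilon Q_a$, and $Q_ad_a$ holds. It follows that, for every $z$,
$$e_az=z\quad\Longleftrightarrow\quad Q_az.$$
Take $z=x^*$, which is fixed by $e_\rho$. Then $Q_az$ is equivalent to $p^*z$, and $\mathsf{rep}^*(\mathsf{abs}^*z)=e_az$. Together with (3), this gives the second conjunct.

We have now derived $\Gamma^*\vdash\varphi^*$. All symbols of $\Gamma$ and $\varphi$ are in $K$, so (d) and a renaming give $\Gamma\vdash\varphi$.

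### 3.5 Size of the result

Store each required closed term $e_\sigma$, $Q_a$, $d_a$ and $c_\sigma^*$ once, including the translations of logical constants. Call these terms *blocks*.

The body of each $\delta_i$ occurs in $B(\delta_i)$, and hence in the rigid derivation. So there are $O(N)$ blocks, each consisting of $O(N)$ nodes and pointers to earlier blocks. The types $|\sigma|$ need $O(N)$ nodes in total. Counting blocks as leaves, $t^*$ has size linear in the tree size of $t$.

Prove (a), (b) and (d) once for each required type or subterm. Prove (c) once for each required substitution into a term. Each of these arguments, and each step of §3.4, takes polynomially many operations of three kinds:

* instantiating one of a fixed finite list of pure HOL theorems;
* performing a $\beta$-step or a congruence step outside the blocks;
* applying a primitive rule other than INST_TYPE, or a cut or weakening.

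The terms involved have polynomial size when blocks count as leaves. No operation copies the inside of a block, because blocks are closed and INST_TYPE is applied only to the fixed theorems. A block is opened only one level deep, to use its defining clause.

The result has size $N^{O(1)}=2^{O(n)}$. This proves Theorem 1. ∎

## 4. Consequences

**Proof of Corollary 2.** For acyclic $D$ the algorithm cannot return a cycle. No instance is reachable from a pure sequent, so $D$ is conservative over HOL. This applies to $\vdash\bot$, and to the sequent $\vdash x_{\mathsf{bool}}=y_{\mathsf{bool}}$ used to define consistency in [1].

The algorithm is primitive recursive. Its correctness proof uses only induction on decidable statements about finite objects, such as "this constructed object is a derivation of that sequent". It can therefore be carried out in primitive recursive arithmetic. ∎

The set-theoretic hypothesis of [1] implies that HOL is consistent. So Lemma 5 and Corollary 2 imply the main theorem of [1].

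**Corollary 9.** Let an acyclic context $D$ extend $D_0$, and suppose the specifications of $D_0$ are ordinary equational definitions. Let $\varphi$ be a formula of $D_0$ from which no instance of a new definition is reachable. If $D$ proves $\varphi$, then so does $D_0$.

*Proof.* By induction along paths, every reachable instance is an instance of a definition of $D_0$ at types of $D_0$. Its basic axiom is a theorem of $D_0$. Apply Theorem 1. ∎

**Example 10 (polymorphic recursion).** Extend an acyclic context by declaring $f:\sigma$ and defining it with a body $t:\sigma$. Suppose each occurrence of $f$ in $t$ has a type $\theta\sigma$ such that $\theta\alpha$ contains $\alpha$ for every variable $\alpha$ of $\sigma$, properly for at least one.

No old instance has an edge to an instance of $f$. Edges between instances of $f$ strictly increase the length of the type. The extension is therefore acyclic, and so conservative over HOL, with no termination argument for the recursion.

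For instance, let $\mathbb N\subseteq\mathsf{ind}$ be the usual definable copy of the natural numbers, with arithmetic given by pure terms. Let $\mathrm{val}:\mathsf{ind}\to\mathsf{ind}$ be the identity on $\mathbb N$ and $0$ elsewhere. Then
$$f_{\alpha\to\mathsf{ind}}=\lambda x.\ 1+\mathrm{val}\big(f_{(\alpha\to\alpha)\to\mathsf{ind}}\ \mathrm{id}\big)$$
is conservative. Every termination criterion rejects it. It has no standard model, since its values would form an infinite descending sequence of natural numbers.

## 5. Proof of Theorem 3

A *standard model* assigns a nonempty set to each ground type and an element to each ground constant instance. Function spaces are full, $\mathsf{bool}$ and equality have their usual meaning, and all ground instances of the axioms hold. The rules are sound for these models [1, §4].

The next lemma is the construction of [1, 9], adapted to our graph.

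**Lemma 11.** If $G(D)$ has no infinite path, then $D$ has a standard model.

*Proof.* Interpret $\mathsf{ind}$ as $\omega$. Fix a choice function on the nonempty sets in $V_{\omega+\omega}$ and use it to interpret $\varepsilon$. Interpret undefined atoms as singletons, and undefined constants as chosen elements of their types.

Proceed by well-founded recursion on ground instances. The successors of $\delta$ determine the interpretation of every symbol of its body. Interpret a defined constant as the value of its body. Interpret a defined atom as the set satisfying its predicate, or as the whole host type if that set is empty. Let $\mathsf{rep}$ be the inclusion and $\mathsf{abs}$ a retraction.

All basic axioms hold. By Lemma 6 and soundness, so do the axioms of $D$. ∎

### Construction of $D^\sharp$

We make every definition compute a natural number larger than those of its dependencies. A constant stores this number as its value, and a type stores it as its cardinality.

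Let $\mathrm{card}[\alpha]:\mathsf{ind}$ be a closed pure term denoting the cardinality of $\alpha$ if it is finite, and $0$ otherwise. Introduce a nullary constructor $\iota$, and let $\bar\sigma$ be $\sigma$ with $\mathsf{ind}$ replaced by $\iota$.

Each non-logical constant $c:\sigma$ of $D$, other than the $\mathsf{abs}$ and $\mathsf{rep}$ constants, gets a counterpart $c^\sharp:\bar\sigma\to\mathsf{ind}$. For a term $t$ of $D$, put
$$R(t)=2+\sum_{\sigma}\mathrm{card}[\bar\sigma]+\sum_{c_\tau}\mathrm{val}\big(c^\sharp_{\bar\tau\to\mathsf{ind}}\,(\varepsilon(\lambda z.\top))\big).$$
The first sum is over the types of subterms of $t$. The second is over the constant instances in $t$ that have counterparts. The term $R(t)$ is closed and has the same type variables as $t$. HOL proves $R(t)\in\mathbb N$ and $R(t)\ge2$.

A *copy of $\rho$* is a type defined by the predicate $\lambda x:\rho.\top$. The context $D^\sharp$ first defines $\iota$ as a copy of $\mathsf{bool}$. It then follows the updates of $D$ in order:

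* A declared type constructor is instead defined as a copy of $\mathsf{bool}$, with the same arity.
* When a constant with a counterpart is introduced, the counterpart is declared.
* A pair $(c,t)$ with $t:\sigma$ becomes the equational definition $c^\sharp_{\bar\sigma\to\mathsf{ind}}=\lambda x.\,R(t)$.
* A definition of $k(\vec\alpha)$ by $p$ becomes a definition of $k(\vec\alpha)$ by $\lambda z:\mathsf{ind}.\ z\in\mathbb N\wedge z<R(p)$, with witness $0$.

### The graph of $D^\sharp$

Let $V$ be the countably infinite set of type variables, and choose a bijection $V\to V\cup\{\mathsf{ind}\}$. Extend it to a map $h$ that sends $\mathsf{ind}$ to $\iota$ and commutes with all other type constructors. Then $h$ is a bijection from the types of $D$ to those of $D^\sharp$, and
$$h(\theta\sigma)=(h\circ\theta)(\bar\sigma),$$
where $h\circ\theta$ denotes the substitution $\alpha\mapsto h(\theta\alpha)$. In particular, $D^\sharp$ is orthogonal.

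Let $\delta$ be the $\theta$-instance of a definition with body $t$. Let $\delta^\sharp$ be the $(h\circ\theta)$-instance of the translated definition. This is a bijection onto the instances of translated definitions. The remaining vertices of $G(D^\sharp)$ are copies of $\mathsf{bool}$, and hence sinks.

Apart from possibly $\iota$, the symbols of the body of $\delta^\sharp$ are exactly:

* the atoms $h(a)$, for atoms $a\in\mathrm{sym}(\theta t)$;
* the constants $c^\sharp_{h(\tau)\to\mathsf{ind}}$, for those $c_\tau\in\mathrm{sym}(\theta t)$ that have counterparts.

An occurrence of $\mathsf{abs}$ or $\mathsf{rep}$ in $\theta t$ contributes the same edge as its associated atom, which also lies in $\mathrm{sym}(\theta t)$. Hence $\delta\to\delta'$ if and only if $\delta^\sharp\to\delta'^\sharp$.

So $G(D^\sharp)$ is $G(D)$ with sinks added. Adding sinks creates neither cycles nor infinite paths. Corollary 2 and Lemma 11 now give both "if" directions.

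### The converse directions

For a ground instance $\delta$, let $r(\delta)$ be the corresponding instance $(h\circ\theta)R(t)$. If $\delta$ is an instance of a pair, $D^\sharp$ proves that the counterpart constant has constant value $r(\delta)$. If $\delta$ defines an atom $a$, then $D^\sharp$ proves that $\bar a$ has exactly $r(\delta)$ elements.

For ground $\sigma$, the type $\bar\sigma$ is built by arrows from $\mathsf{bool}$, copies of $\mathsf{bool}$, and such atoms $\bar a$. Each of these is provably finite with at least two elements. Moreover $y^x\ge\max(x,y)$ for $x,y\ge2$. Induction on $\sigma$ therefore shows that $D^\sharp$ proves that $\bar\sigma$ is finite, and that
$$\mathrm{card}[\bar\sigma]\ge\mathrm{card}[\bar a]\qquad\text{for each atom $a$ of $\sigma$}.$$

Consequently, if $\delta\to\delta'$ is an edge between ground instances, some summand in one of the two sums of $r(\delta)$ is provably at least $r(\delta')$. Thus
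$$D^\sharp\vdash r(\delta)>r(\delta').\tag{4}$$

Any cycle or infinite path can be made ground by substituting $\mathsf{bool}$ for all type variables. By (4), a cycle makes $D^\sharp$ inconsistent. An infinite path gives an infinite descending sequence in the interpretation of $\mathbb N$. This is impossible in a standard model, where that interpretation is isomorphic to $\omega$. ∎

## 6. Proof of Theorem 4

Give type variables, $\mathsf{bool}$ and $\mathsf{ind}$ height $0$, and put $\mathrm{ht}(\sigma\to\tau)=1+\max(\mathrm{ht}\,\sigma,\mathrm{ht}\,\tau)$.

Let $H_m$ be the calculus of pure rigid HOL derivations in which all subterms have ground types of height at most $m$. Let $\mathrm{Con}(m)$ be its usual arithmetical consistency statement, expressed over $\mathbb N\subseteq\mathsf{ind}$ with $m$ a variable.

Let $\mathrm{Big}[\alpha](m)$ be the pure formula saying that $m\in\mathbb N$ and that there are subsets $X_0,\dots,X_m$ of $\alpha$ such that $X_0$ is infinite and $\mathcal P(X_i)$ injects into $X_{i+1}$ for each $i<m$. The family is represented by a variable of type $\mathsf{ind}\to\alpha\to\mathsf{bool}$.

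HOL proves the following four fixed statements.

1. $\mathrm{Big}[\mathsf{ind}](0)$.
2. $\mathrm{Big}[\alpha](m)\Rightarrow\mathrm{Big}[\alpha\to\mathsf{bool}](m+1)$.
3. If $\alpha$ injects into $\beta$, then $\mathrm{Big}[\alpha](m)\Rightarrow\mathrm{Big}[\beta](m)$.
4. $\mathrm{Big}[\alpha](m)\Rightarrow\mathrm{Con}(m)$.

Statements 1 and 3 are immediate. For statement 2, transport the $X_i$ along $x\mapsto\{x\}$ and take $X_{m+1}$ to be the whole type $\alpha\to\mathsf{bool}$.

For statement 4, argue inside HOL. By choice, $X_i\times X_i$ is equinumerous with $X_i$. So if $A$ and $B$ inject into $X_i$, then $B^A$ injects into $\mathcal P(X_i\times X_i)$, and hence into $X_{i+1}$.

By recursion on codes of ground types of height at most $m$, choose nonempty sets $M_\sigma\subseteq X_{\mathrm{ht}\,\sigma}$. Take two elements for $\mathsf{bool}$, take $X_0$ for $\mathsf{ind}$, and take an injective image of the full function space for $\sigma\to\tau$. This is a standard model of $H_m$ inside the single type $\alpha$. Evaluation is defined by recursion on coded terms, and induction on coded derivations proves soundness. Hence $\mathrm{Con}(m)$. This is the usual internal soundness argument, as in [7]. Any auxiliary definitions used in these four proofs can be removed once and for all by Theorem 1.

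**The short derivation.** The context $D_n$ defines $k_0(\alpha)$ as a copy of $\alpha\to\mathsf{bool}$. For $i<n$ it defines $k_{i+1}(\alpha)$ as a copy of $k_i(k_i(\alpha))$. It has no overloading, so it is a terminating definitional extension in the sense of [1].

Let $s_0$ be the successor function and put $s_{i+1}=(\lambda f\,x.\,f(f\,x))\,s_i$. Thus $s_i$ adds $2^i$. Consider
$$L_i:\qquad\forall m.\ \mathrm{Big}[\alpha](m)\Rightarrow\mathrm{Big}[k_i(\alpha)](s_i\,m).$$

Statements 2 and 3 give $L_0$. We obtain $L_{i+1}$ from $L_i$, its instance at $k_i(\alpha)$, and statement 3 applied to the injection $\mathsf{abs}$. The term $s_i$ is closed and has no type variables, so it is shared throughout. Each step therefore adds $O(1)$ nodes.

Statements 1 and 4 now give a derivation, of total size $O(n)$, of the pure sentence
$$\varphi_n=\mathrm{Con}(s_n\,0).$$

**The lower bound.** There is a constant $m_0$ such that $H_{m_0}$ interprets Peano arithmetic and proves every equation $s_n0=\overline{2^n}$, where $\overline{2^n}$ is the numeral. Indeed, these derivations need only finitely many fixed HOL theorems, including induction with a predicate variable, followed by inferences at a fixed finite set of types.

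Each $H_m$ is effectively axiomatised, and is consistent because it has a standard model. For $m\ge m_0$, Gödel's second incompleteness theorem says that $H_m$ does not prove $\mathrm{Con}(\overline m)$. So $H_{2^n}$ does not prove $\varphi_n$ once $2^n\ge m_0$.

Suppose $\varphi_n$ has a pure derivation of size $N$. Apply the construction of Lemma 7, starting at the root with the substitution that sends every type variable to $\mathsf{bool}$.

The types of the original subterms have height at most $2N$. A branch contains at most $N$ type instantiations, and each adds at most $N$ to the height. We obtain a derivation of $\varphi_n$ in $H_{3N^2}$. Hence $3N^2>2^n$ for all large $n$, which gives $N=2^{\Omega(n)}$. ∎

## 7. Concluding remarks

Like termination [11], acyclicity of a whole context is undecidable. To see this, encode $0$ as $\mathsf{bool}$ and the successor of $\sigma$ as $\mathsf{bool}\to\sigma$. Represent each state of a deterministic two-counter machine by a constant with three type parameters: the two counters and a clock. Each transition becomes a definition that increments the clock, with overloading for zero tests. Define the halting state in terms of the initial configuration with clock $0$. Any cycle must use this last definition, so a cycle exists exactly when the machine halts.

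Theorem 1 nevertheless gives a decidable test for each individual proof: compute the finite set $I$ and look for a cycle in it. This test accepts every proof in every acyclic context. Every pure sequent it accepts, in any context, is a theorem of HOL.

Theorem 3 concerns criteria that see only the dependency graph. A particular cyclic context, such as one defining $c=c$, may still be consistent.

Finally, §§3.2–3.5 do not require the arguments of a defined type constructor to be variables. They need only that each symbol is defined by at most one instance. So the elimination also applies to the orthogonally overloaded type constructors of [9].
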